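\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{label=(\alph*)}
\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem*{mainthm*}{Main Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{eg}[equation]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\GL}{\mathbf{GL}}
\DeclareMathOperator{\Gr}{\mathbf{Gr}}
\newcommand{\Flag}{\mathbf{Flag}}
\newcommand{\CC}{\mathbf{C}}
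\newcommand{\Schur}{\mathbf{S}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\Lot}{\otimes^{\mathrm{L}}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\bE}{\bar{\mathsf{E}}}
\newcommand{\bF}{\bar{\mathsf{F}}}
\newcommand{\bN}{\bar{\mathsf{N}}}
\newcommand{\bP}{\bar{\mathsf{P}}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}
\title[Syzygies of Rank Varieties with Two Blocks]{Syzygies of Rank Varieties and Compositional Varieties with Two Jordan Blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the terms of the minimal free resolution of the closure of every nilpotent conjugacy class with two Jordan blocks, and more generally of the rank variety attached to any partition $(m,k)$.
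Only $k+1$ irreducible representations occur, and the bigraded multiplicity of each is a product of $m+k$ binomials.
The sum of all the Tor-groups consists of $2^{m+k}$ copies of $\End(\bigwedge^k V)$.
We deduce the Tor-groups of a family of compositional varieties defined by compositions of unbounded length.
\end{abstract}
\maketitle

\section{Introduction}

The syzygies of a determinantal variety in characteristic zero were found by Lascoux \cite{Las}.
Sam--Snowden \cite{SS} later recognized them in the coherent cohomology of supergrassmannians.
In extending this to partial flags, Pal \cite{Pal} was led to \emph{compositional varieties}, which consist of pairs of maps $(f,g)$ with bounds on the ranks of $f$, $g$, $fg$, $gf$, $fgf$, and so on.
He computed their Tor-groups when the only condition is on a single map or on a composition of two maps.
In these cases the resolution is a pullback of Lascoux's, and he points out that other compositional varieties need a different method.

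Behind this lies an older problem.
Conditions on the powers of $x=fg$ define the rank varieties of Eisenbud--Saltman \cite{ES}, which include the closures of nilpotent conjugacy classes.
These closures are normal \cite{KP}, their equations are known \cite{Wey89,Wey02}, and so are minimal generators of their ideals \cite{Hua}.
Much less is known about higher syzygies.
For a hook partition the closure is cut out of a determinantal variety by a regular sequence, so Lascoux's theorem applies.
As far as we know, only isolated cases have been resolved beyond hooks.
The difficulty is that the bundles produced by the Kempf--Weyman method are not semisimple \cite[Chapter~8]{Wey03}, so Bott's theorem gives only the first page of a spectral sequence with many cancellations.
In this paper we solve the problem for all partitions with two parts.

Let $V$ be a complex vector space of dimension $n$ and let $S=\CC[\End(V)]$.
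For $m\ge k\ge 0$ with $m+k\le n$, consider the reduced rank variety
\[
X_{m,k}=\{x\in\End(V)\mid \dim\ker x^j\ge \min(j,m)+\min(j,k)\text{ for all }j\}.
\]
For instance, $X_{k,k}$ is the locus $\rank x^k\le n-2k$, and $X_{n-k,k}$ is the locus $x^{n-k}=0$.
The latter is the closure of the nilpotent class with blocks of sizes $n-k$ and $k$.
Put
\[
\gamma_i=(1^i,0^{n-2i},(-1)^i),\qquad \br{a,b}=\prod_{j=a}^{b}(1+q^jt),
\]
where an empty product is $1$.

\begin{mainthm*}[Theorems~\ref{t:rank} and~\ref{t:comp}]
The irreducible representations of $\GL(V)$ occurring in $\Tor^S_\bullet(\CC[X_{m,k}],\CC)$ are $\Schur_{\gamma_0}V,\dots,\Schur_{\gamma_k}V$.
The multiplicity of $\Schur_{\gamma_i}V$ in $\Tor^S_p(\CC[X_{m,k}],\CC)_j$ is the coefficient of $t^pq^j$ in
\[
t^i\,q^{\,i(n-k)-\binom i2}\;\br{1,i}\,\br{k-i+1,\,k}\,\br{n-m-k+1,\;n-k-i}\prod_{a=n-k+2}^{n-i+1}(1+q^at^3).
\]
In particular, there is an isomorphism of ungraded representations
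\[
\bigoplus_{p,j}\Tor^S_p(\CC[X_{m,k}],\CC)_j\;\cong\;\End\bigl(\ext^kV\bigr)^{\oplus 2^{m+k}}.
\]
If $\dim W\ge n+2$, then the compositional variety
\[
\{(f,g)\in\Hom(W,V)\times\Hom(V,W)\mid fg\in X_{m,k}\}
\]
has the same Tor-groups, with all internal degrees doubled.
\end{mainthm*}

For $k=0$ this is a Koszul complex, and for $m=k=1$ it is the Gulliksen--Neg{\aa}rd complex \cite{GN}.
The ungraded statement parallels Kostant's decomposition of $\bigwedge\End(V)$, the Tor-algebra of the zero orbit, into $2^n$ copies of $\End(\Schur_\rho V)$ \cite{Kos97}.

\subsection{General approach}
We write $\CC[X_{n-k,k}]$ as a Hall product of one-dimensional modules on $1\times1$ and $2\times2$ matrices.
All weights in its resolution have entries in $\{-1,0,1\}$.
We can therefore remove the entries $1$ of $\gamma_i$ one at a time by restricting to a Levi subalgebra, and we compute this restriction exactly.
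What remains is the multiplicity of a minuscule representation in the syzygies of a line bundle on the cotangent bundle of a partial flag variety.

We bound this multiplicity from both sides.
For the upper bound, an exact triangle replaces each $2\times2$ factor by two products of simpler modules.
After the entries $-1$ are removed as well, a cyclic symmetry of invariant syzygies identifies all the resulting terms with the Koszul homology of one complete intersection.
The lower bound comes from the Lie algebra homology of a parabolic subalgebra.
The two bounds have the same total dimension, so the upper bound is exact in every bidegree.

\subsection{Some questions and relation to other work}
\begin{enumerate}
\item
We do not solve the problem for three or more blocks.
In that case the weights $\gamma_i$ no longer lie on the boundary of the relevant weight polytope, and our restriction functors do not reach them.
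We also do not write down the differentials of the resolution.

\item
The Hall product is standard; see \cite{Pad,SVV}.
The relations in \S\ref{s:exchange} are of the same kind as the commutation rules and exact sequences of Cautis--Williams \cite{CW}, and we prove the ones we need directly.
Lemma~\ref{l:mackey} uses the weight argument of Teleman \cite{Tel}.

\item
Lemma~\ref{l:rotate} lifts the familiar cyclic symmetry of $q$-Dyson constant terms, and our product formula is reminiscent of Stembridge's first layer formula \cite{Ste}.
Combining a rotation with a two-term recursion recalls the method of Elias--Hogancamp \cite{EH}.
Bounding cohomology from below by deforming a differential is also a standard step in work on the strong Macdonald conjecture \cite{FGT}.
None of these results is used in our proofs.
\end{enumerate}

\subsection{Outline}
\begin{enumerate}
\item[\S\ref{s:prelim}] We set up Betti polynomials, the Hall product, and the modules from which everything is built.
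\item[\S\ref{s:exchange}] We prove commutation rules and one exact triangle for these modules.
\item[\S\ref{s:extreme}] We compute the restrictions that remove an entry $\pm1$ from a weight.
\item[\S\ref{s:invariant}] We prove the cyclic symmetry and evaluate the base case.
\item[\S\ref{s:main}] We compare the two bounds and prove the Main Theorem.
\end{enumerate}

\section{Preliminaries}
\label{s:prelim}

We work over $\CC$ and write $G=\GL(V)$, $\fg=\End(V)$.
We use Bott's theorem and the formulas of Cauchy and Pieri in the form given in \cite[Chapters~2 and~4]{Wey03}.

\subsection{Betti polynomials}
Let $D_n$ be the bounded derived category of finitely generated graded $G$-equivariant $S$-modules, where $n=\dim V$.
For $A\in D_n$ we write $q^jt^pA=A(-j)[p]$, and we let polynomials with nonnegative coefficients act by direct sums.
We call $A$ a \emph{module} if its cohomology is concentrated in degree $0$.
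Let $\Tor(A)$ be the homology of $A\Lot_S\CC$.
For a dominant weight $\gamma$, set
\[
T_\gamma(A)=\sum_{p,j}\dim\Hom_G\bigl(\Schur_\gamma V,\Tor_p(A)_j\bigr)\,t^pq^j .
\]
In an exact triangle $A\to B\to C\to tA$ we have $T_\gamma(B)\preceq T_\gamma(A)+T_\gamma(C)$, where $\preceq$ means coefficientwise inequality.

We use the graded Nakayama lemma in the following form.
Suppose a positively graded polynomial ring $R$ acts on $A$, and $A\Lot_R\CC$ is a module.
Then $A$ is a module, and it is free over $R$.

\subsection{Hall products and the geometric method}
Let $n=n_1+\dots+n_r$ and $A_s\in D_{n_s}$.
Let $\Flag$ be the variety of flags $V=U_0\supset\dots\supset U_r=0$ with $\dim U_{s-1}/U_s=n_s$, and let
\[
Z=\{(x,U_\bullet)\in\fg\times\Flag\mid xU_s\subseteq U_s\text{ for all }s\}.
\]
Evaluating $A_s$ on the endomorphism that $x$ induces on $U_{s-1}/U_s$ gives a complex on $Z$.
The \emph{Hall product} is
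\[
A_1*\dots*A_r=\RG(Z,A_1\boxtimes\dots\boxtimes A_r)\in D_n .
\]
Note that the first factor lives on a quotient of $V$ and the last on a subspace.
The product is exact in each factor, and it is associative by base change.
Operators acting on the factors act on the product.
We write $A^r$ for an $r$-th Hall power.

Let $\fp=\fl\oplus\fn$ be the parabolic subalgebra fixing a flag, and let $L$ be its Levi subgroup.
Regard $A=A_1\boxtimes\dots\boxtimes A_r$ as a complex of $\CC[\fl]$-modules on which $\fn$ acts trivially.
The Koszul complex $\CC[\fp]\otimes\bigwedge\fg^*$ is quasi-isomorphic to its subcomplex $\CC[\fl]\otimes\bigwedge(\fg/\fn)^*$.
This gives the following form of the Kempf--Weyman method \cite[Chapter~5]{Wey03}:
\begin{equation}
\label{e:geom}
(A_1*\dots*A_r)\Lot_S\CC=\RG\bigl(\Flag,\;A\otimes\ext^\bullet(\fg/\fn)^*\bigr).
\end{equation}
Here $(\fg/\fn)^*$ has degree $qt$, and the Koszul differential is induced by the restriction $(\fg/\fn)^*\to\fl^*$.

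\subsection{The basic modules}
In $D_r$ consider the free modules
\[
\sE^{(r)}=S\otimes\det V,\qquad \sN^{(r)}=S,\qquad \sF^{(r)}=S\otimes(\det V)^{-1}.
\]
We omit the superscript when $r=1$.
Let $\sP\in D_2$ be the coordinate ring of the line of scalar matrices.
Each of $\sE,\sN,\sF,\sP$ is free of rank one over a polynomial ring in one variable.
Let $\bE,\bN,\bF,\bP$ be the one-dimensional modules obtained by setting that variable to zero.
Let $\Lambda_r$ be the ring of invariant functions on $r\times r$ matrices; it has generators of degrees $1,\dots,r$.

\begin{lem}
\label{l:basic}
\begin{enumerate}
\item If $m+k=n$, then $\bN^{m-k}*\bP^k=\CC[X_{m,k}]$.
\item $\bP^{k-1}*\bF$ is a module.
\item $\bN^r=\sN^{(r)}\Lot_{\Lambda_r}\CC$, and likewise for $\sE$ and $\sF$.
\item $\sN^{(c)}*\sF^{(b)}=\bigwedge^bV^*\otimes S$.
\end{enumerate}
\end{lem}

\begin{proof}
The products in (a) and (b) are the cohomology of globally generated line bundles on $T^*\Flag$.
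This variety has trivial canonical bundle, and it is proper and birational over the closure of a nilpotent class.
Thus the higher cohomology vanishes by the Kawamata--Viehweg theorem.
In (a) the line bundle is trivial and the closure is $X_{m,k}$, which is normal \cite{KP}.

Part (c) follows from (a) with $k=0$ and Kostant's theorem that the invariants form a regular sequence generating the ideal of the nilpotent cone \cite{Kos63}.

For (d), formula \eqref{e:geom} identifies the Tor-groups with $\rH^\bullet(\Gr(b,V),\Omega^\bullet(1))$.
The summand of $\Omega^p(1)$ indexed by a partition $\lambda$ of $p>0$ is acyclic by Bott's theorem, because $\lambda$ has a hook of length one.
Only $\rH^0(\mathcal O(1))=\bigwedge^bV^*$ remains.
\end{proof}

\section{Exchange relations}
\label{s:exchange}

\subsection{Commuting with \texorpdfstring{$\sP$}{P}}

\begin{lem}
\label{l:PE}
There are isomorphisms $\sP*\sE\cong q\,\sE*\sP$ and $\sF*\sP\cong q\,\sP*\sF$, linear over the variables of both factors.
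Hence the same relations hold for the barred modules.
\end{lem}

\begin{proof}
Here $n=3$.
Let $z$ be the variable of $\sP$ and put $u=x-z$.
Then $\sE*\sP$ is the cohomology of the line bundle $V/U$ on $\{(z,u,U)\mid \dim U=2,\ uU=0\}$.
Similarly, $\sP*\sE$ is the cohomology of the line bundle $I$ on $\{(z,u,I)\mid \dim I=1,\ \im u\subseteq I\}$.
For $\sF$ these line bundles are replaced by their duals.

Both spaces are vector bundles over a projective plane.
In all four cases the direct image on the plane is a sum of line bundles of degree at least $-1$, so there is no higher cohomology.
The two spaces are identified away from the loci $u=0$, which have codimension $3$.
On the common open set, $u\colon V/U\to I$ is an isomorphism of degree one.
Taking sections gives both isomorphisms.
They are linear over $z$ and over the other variable, which is $\tr x-2z$.
\end{proof}

\subsection{The two resolutions of the determinant}

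\begin{prop}
\label{p:triangle}
For $c\ge0$ we have $\sN^{(c)}*\bE\cong q^c\,\bE*\sN^{(c)}$.
For $r\ge0$ there is an exact triangle
\[
q^{2r+2}\,\bE*\sF^{(r+1)}\longrightarrow \sF^{(r+1)}*\bE\longrightarrow q^rt^{-1}\,\bP*\sF^{(r)}\longrightarrow .
\]
\end{prop}

\begin{proof}
We may assume $n\ge2$.
Write $V^\circ$ for a second copy of $V$, regarded as the target of $x$, so that $S=\Sym(V\otimes V^{\circ*})$.
Let $Z_+$ parametrize $x$ together with a one-dimensional quotient $C$ of $\coker x$.
Let $Z_-$ parametrize $x$ together with a line $K\subseteq\ker x$.
Put $A_d=\RG(Z_+,C^d)$ and $B_d=\RG(Z_-,K^d)$.
Then
\begin{align*}
\bE*\sN^{(n-1)}&=A_1, & \sN^{(n-1)}*\bE&=B_1,\\
\bE*\sF^{(n-1)}&=A_2\otimes(\det V)^{-1}, & \sF^{(n-1)}*\bE&=B_2\otimes(\det V)^{-1}.
\end{align*}
The smooth varieties $Z_\pm$ are identified away from subsets of codimension $2$.
On the common open set, the adjugate of $x$ is an isomorphism $C\to K$ of degree $n-1$.
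Hence $\rH^0(B_d)\cong q^{d(n-1)}\rH^0(A_d)$.

By Cauchy's formula and Bott's theorem, $A_1$ and $A_2$ are modules, and
\[
\rH^\bullet(B_d)=\bigoplus_{\ell(\lambda)\le n-1}\rH^\bullet\bigl(\mathbf P(V),\Schur_\lambda(V/K)\otimes K^d\bigr)\otimes\Schur_\lambda V^{\circ*}.
\]
Apply Bott's algorithm to the weight $(\lambda_1,\dots,\lambda_{n-1},d)$.
For $d=1$ there is no higher cohomology, which proves the first assertion.
For $d=2$ put $r=n-2$.
Higher cohomology occurs only for $\lambda=(\nu_1+1,\dots,\nu_r+1,0)$ with $\nu$ a partition, and only in degree $1$.
Up to the character $\det V\otimes\det V^{\circ*}$, which is trivial on $G$, we get
\begin{equation}
\label{e:H1}
\rH^1(B_2)=\bigoplus_{\ell(\nu)\le r}q^{r+|\nu|}\;\Schur_\nu V\otimes\Schur_{(1,1,-\nu_r,\dots,-\nu_1)}V^\circ .
\end{equation}

Now let $M=(\bP*\sF^{(r)})\otimes\det V$.
This is the cohomology of $\det(V^\circ/I)$ on the space of pairs $(x,I)$ with $\im x\subseteq I$ and $\dim I=r$.
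By Cauchy's formula and Bott's theorem, $M$ is a module and $q^rM$ has the decomposition \eqref{e:H1}.
Each summand of $M$ contains the product of highest weight vectors of $\bigwedge^2V^\circ$ and $\Schur_\nu V\otimes\Schur_\nu V^{\circ*}$.
So the natural map $\bigwedge^2\coker x\to M$ is surjective.

On the other hand, $\Tor(B_2)=\bigoplus_p\rH^\bullet(\mathbf P(V),K^{p+2})\otimes\bigwedge^pV^{\circ*}$.
Thus, up to the same character, the minimal free complex representing $B_2$ is
\[
\Sym^2V\otimes S(-r-2)\longrightarrow V\otimes V^\circ\otimes S(-r-1)\longrightarrow\ext^2V^\circ\otimes S(-r),
\]
with the last term in cohomological degree $1$.
The last map is nonzero because $B_2$ is torsion.
It is $\GL(V)\times\GL(V^\circ)$-equivariant, so it is a multiple of $v\otimes w\mapsto xv\wedge w$.
Hence $\rH^1(B_2)=q^r\bigwedge^2\coker x$.
This surjects onto $q^rM$, and the surjection is an isomorphism by \eqref{e:H1}.
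The required triangle is the truncation triangle of $B_2$, twisted by $(\det V)^{-1}$.
\end{proof}

\section{Extreme weights}
\label{s:extreme}

\subsection{Restriction functors}
Call $A\in D_n$ \emph{small} if all weights of $\Tor(A)$ have entries in $\{-1,0,1\}$.
The basic modules and their barred versions are small.

Write $V=\CC e\oplus V'$ and let $\fh=\End(\CC e)\times\End(V')$, with coordinate $y$ on the first factor.
The derived restriction of $A$ to $\fh$ is graded by the weights of the torus $\GL(\CC e)$.
Let $\res^\pm A$ be its part of weight $\pm1$.
This is a $\GL(V')$-equivariant complex on $\fh$, and we put
\[
\tau^\pm A=\res^\pm A\Lot_{\CC[y]}\CC\in D_{n-1}.
\]
Then $\Tor(\tau^\pm A)$ is the part of $\Tor(A)$ of weight $\pm1$.
If $\gamma_1=1$, the weight $1$ part of $\Schur_\gamma V$ is $\Schur_{(\gamma_2,\dots,\gamma_n)}V'$.
So if $A$ is small, then $\tau^\pm A$ is small and
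\begin{equation}
\label{e:strip}
T_{(1,\gamma')}(A)=T_{\gamma'}(\tau^+A),\qquad T_{(\gamma',-1)}(A)=T_{\gamma'}(\tau^-A)
\end{equation}
whenever $\gamma'$ is dominant with entries in $\{-1,0,1\}$.

\begin{lem}
\label{l:mackey}
If $A\in D_a$ and $B\in D_b$ are small, then so is $A*B$, and there are exact triangles
\begin{gather*}
q^a\,A*\res^+B\longrightarrow\res^+(A*B)\longrightarrow(\res^+A)*B\longrightarrow,\\
q^b\,(\res^-A)*B\longrightarrow\res^-(A*B)\longrightarrow A*\res^-B\longrightarrow .
\end{gather*}
They are linear over $y$ and over any operators acting on $A$ and $B$.
\end{lem}

\begin{proof}
Replacing $V$ by $V^*$ reverses Hall products and negates weights.
So it suffices to show that the torus weights of $(A*B)|_\fh$ are at most $1$ and to construct the first triangle.
We may assume $a,b>0$.
Let $U$ and $Q$ be the tautological bundles on $\Gr(b,V)$.
Push $A\boxtimes B$ forward from $Z$ to $\fg\times\Gr(b,V)$, and let $\mathcal C$ be its derived restriction to $\fh\times\Gr(b,V)$.
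Then $(A*B)|_\fh=\RG(\mathcal C)$.

The torus acts trivially on $\fh$, and it has two fixed components on $\fh\times\Gr(b,V)$:
\[
\Gamma_0=\{U\subseteq V'\},\qquad \Gamma_1=\{e\in U\}.
\]
The complement of $\Gamma_1$ is a vector bundle over $\Gamma_0$ with fibre coordinates $U\otimes e^*$, of weight $-1$.
The normal bundle $\mathcal N=e^*\otimes Q$ of $\Gamma_1$ has rank $a$ and weight $-1$.
Filter by the powers of the ideals of $\Gamma_0$ and $\Gamma_1$.
The cohomology of $\mathcal C$ on the complement of $\Gamma_1$, and its local cohomology along $\Gamma_1$, then have graded pieces
\[
\RG\bigl(\mathcal C|_{\Gamma_0}\otimes\Sym^j(U\otimes e^*)\bigr),\qquad
t^{-a}\,\RG\bigl(\mathcal C|_{\Gamma_1}\otimes\det\mathcal N\otimes\Sym^j\mathcal N\bigr)\qquad(j\ge0)
\]
respectively.
These filtrations are finite in each weight.

The variety $Z$ is the zero locus of the section $x\colon U\to Q$.
On $\Gamma_0$ the component $U\to\CC e$ vanishes identically.
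The other components form a regular sequence defining the analogue of $Z$ for $V'$, times the $y$-line.
Therefore $\mathcal C|_{\Gamma_0}$ is filtered by the restriction of $A\boxtimes B$ to that locus, tensored with the bundles $(qt)^p\bigwedge^p(U\otimes e^*)$.
The torus acts on the factor $A$ with weights at most $1$ and trivially on $B$.
So all weights in the first family of pieces are at most $1$.
Weight $1$ occurs only for $j=p=0$, where it gives $(\res^+A)*B$.

On $\Gamma_1$ it is the component $\CC e\to Q$ that vanishes identically, and the excess bundles are $(qt)^p\bigwedge^p(e\otimes Q^*)$ for $0\le p\le a$.
Since $\det\mathcal N$ has weight $-a$, all weights in the second family are again at most $1$.
Weight $1$ occurs only for $j=0$ and $p=a$.
There the two determinants cancel, and we get $t^{-a}(qt)^aA*\res^+B$.
The local cohomology triangle finishes the proof.
\end{proof}

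\subsection{Restricting the rectangular class}
Restricting the Koszul resolution of $\sP$ to the diagonal matrices gives
\begin{equation}
\label{e:resP}
\res^+\sP=qt\,\sF,
\end{equation}
where both $y$ and the variable of $\sP$ act as the variable of $\sF$.
For $\bP^k$, Lemma~\ref{l:mackey} produces $k$ pieces.
The next result determines how they fit together.

\begin{prop}
\label{p:resP}
For $k\ge1$ we have $\tau^+(\bP^k)\cong q^kt\,(1+q^kt)\,\bP^{k-1}*\bF$.
\end{prop}

\begin{proof}
Let $R=\CC[z_1,\dots,z_k]$, where $z_j$ is the variable of the $j$-th factor of $\sP^k$.
Let $\Lambda=R^{\fS_k}$ and $p(y)=\prod_j(y-z_j)$.
We identify $\Lambda'=\Lambda[y]/(p(y))$ with $R^{\fS_{k-1}}$ by $y\mapsto z_1$.

We first descend $\sP^k$ to $\Lambda$.
By Lemma~\ref{l:basic}(a) and Nakayama's lemma, $\sP^k$ is a cyclic $S\otimes R$-module that is free over $R$.
It is also the ring of functions on a vector bundle over a flag variety, so it is the coordinate ring of the image of that bundle in $\fg\times\mathbf A^k$.
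This image is the closure of the set of $(x,z)$ such that the $z_j$ are distinct and $x$ is diagonalizable with eigenvalues $z_1,z_1,\dots,z_k,z_k$.
Hence $\fS_k$ acts $S$-linearly on $\sP^k$, permuting the $z_j$.
There is an $R$-basis consisting of images of elements of $S$, and these are $\fS_k$-invariant.
Thus $\sP^k=R\otimes_\Lambda(\sP^k)^{\fS_k}$.
Put
\[
M=t^{-1}\res^+(\sP^k),\qquad M'=t^{-1}\res^+\bigl((\sP^k)^{\fS_k}\bigr),\qquad\text{so that}\quad M=R\otimes_\Lambda M'.
\]

By Lemma~\ref{l:mackey} and \eqref{e:resP}, $M$ is an iterated extension of the complexes
\[
M_j=q^{2j-1}\,\sP^{j-1}*\sF*\sP^{k-j}\qquad(1\le j\le k).
\]
The piece $M_1$ is a quotient, and $y$ acts on $M_j$ as $z_j$.
By Lemma~\ref{l:PE}, each $M_j$ is a shift in internal degree of $\sP^{k-1}*\sF$.
By Lemma~\ref{l:basic}(b) and Nakayama's lemma, this is a module that is free over $R$.
So $M$ is a module, torsion-free over $R$ and killed by $p(y)$.
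It follows by faithful flatness that $M'$ is a $\Lambda'$-module that is torsion-free over $\Lambda$, and hence over the finite extension $\Lambda'$.

Since $R$ is flat over $\Lambda'$, the module $M/(y-z_1)M=R\otimes_{\Lambda'}M'$ is torsion-free over $R$.
It surjects onto $M_1$, and the kernel is killed by $\prod_{j>1}(z_1-z_j)$.
So $R\otimes_{\Lambda'}M'\cong M_1$.
Setting all $z_j=0$ and using Lemma~\ref{l:PE}, we get
\[
M'\Lot_{\Lambda'}\CC\cong q\,\bF*\bP^{k-1}\cong q^k\,\bP^{k-1}*\bF .
\]

Finally, $\tau^+(\bP^k)=t\,M'\Lot_{\Lambda[y]}\CC$.
The element $p(y)$ has degree $k$ and acts by zero on $M'$.
It belongs to a system of polynomial generators of $\Lambda[y]$, since it can replace the constant coefficient of $p$.
Hence $M'\Lot_{\Lambda[y]}\CC\cong(1+q^kt)\,M'\Lot_{\Lambda'}\CC$.
\end{proof}

\section{Invariant syzygies}
\label{s:invariant}

\subsection{Cyclic symmetry}
Let $Q$ and $U$ be vector spaces of dimensions $a$ and $b$, and let $L=\GL(Q)\times\GL(U)$.
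Let $\Omega$ be the exterior algebra on the entries of two matrices of odd variables
\[
\alpha\colon Q\to U,\qquad\beta\colon U\to Q .
\]
Thus $\Omega=\bigwedge(Q\otimes U^*\oplus U\otimes Q^*)$.
Give the entries of $\alpha$ degree $t^{-1}$ and those of $\beta$ degree $qt$.
The matrices $\beta\alpha$ and $\alpha\beta$ have commuting entries of degree $q$.
Substituting them for the generic endomorphisms of $Q$ and $U$ makes $\Omega$ a $\CC[\fl]$-algebra.

\begin{lem}
\label{l:rotate}
For $A\in D_a$ and $B\in D_b$, we have
\begin{equation}
\label{e:inv}
\Tor(A*B)^G=\rH\bigl((A\boxtimes B)\Lot_{\CC[\fl]}\Omega\bigr)^L .
\end{equation}
If the scalars in $\GL(Q)$ act on $A$ with weight $d$, then $T_0(A*B)=(qt^2)^d\,T_0(B*A)$.
\end{lem}

\begin{proof}
The invariant cohomology of the homogeneous bundle attached to a representation $M$ of the parabolic subgroup is $\rH^\bullet(\fn,M)^L$ \cite{Bott}.
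Apply this to \eqref{e:geom}, with $\fn=\Hom(Q,U)$.
The cochains on $\fn$ are generated by the entries of $\alpha$.
Split $(\fg/\fn)^*=\fl^*\oplus(\fg/\fp)^*$ as a representation of $L$, and let $\xi$ and $\beta$ be the corresponding matrices of odd generators.

The algebra $\fn$ is abelian and acts trivially on $\fg/\fp$ and on $A\boxtimes B$.
So the differential kills $\alpha$ and $\beta$.
It sends $\xi$ to $x\pm(\alpha\beta+\beta\alpha)$, where $x$ is the generic element of $\fl$.
After changing the sign of $\alpha$ if necessary, this is the Koszul complex that computes the right side of \eqref{e:inv}.

The same description for $B*A$ only interchanges the degrees of $\alpha$ and $\beta$.
In an invariant element, the number of entries of $\beta$ exceeds the number of entries of $\alpha$ by $d$.
Its two degrees therefore differ by the factor $(qt/t^{-1})^d$.
\end{proof}

\subsection{A complete intersection}

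\begin{prop}
\label{p:base}
For $b,c\ge0$ we have $T_0\bigl(\bE^b*\sN^{(c)}*\sF^{(b)}\bigr)=q^{\binom{b+1}2}\,t^b\,\br{c+1,\,c+b}$.
\end{prop}

\begin{proof}
Assume $b>0$.
Take $\dim Q=b$ and $\dim U=b+c$, and let $\Lambda=\Lambda_b$ act on $\Omega$ through $\beta\alpha$.
By Lemma~\ref{l:basic}(c),(d) and \eqref{e:inv}, the invariant syzygies are $\Tor^\Lambda_\bullet(M,\CC)$, where
\[
M=\Hom_L\bigl(\ext^bU,\;\det Q\otimes\Omega\bigr).
\]
All of $M$ lies in homological degree $b$.
We show that $M$ is a shift of a complete intersection quotient of $\Lambda$.

\emph{Hilbert series.}
Cauchy's formula gives
\[
\Omega=\bigoplus_{\lambda,\kappa}\Schur_\lambda Q\otimes\Schur_{\lambda^\top}U^*\otimes\Schur_\kappa Q^*\otimes\Schur_{\kappa^\top}U,
\]
with internal degree $|\kappa|$.
Invariance under $\GL(Q)$ forces $\kappa=\lambda+(1^b)$.
By Pieri's rule, such a summand contributes to $M$ exactly when $\kappa/\lambda$ is a horizontal strip and $\kappa_1\le b+c$, and then it contributes once.
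So $M$ has a basis indexed by the sequences $b+c\ge\kappa_1>\dots>\kappa_b\ge1$.
Its Hilbert series is
\begin{equation}
\label{e:hilb}
q^{\binom{b+1}2}\prod_{j=1}^b\frac{1-q^{c+j}}{1-q^j}.
\end{equation}

\emph{Cyclicity.}
Let $y_j$ denote $\beta\alpha$ acting on the $j$-th factor of $Q^{\otimes b}$, and let $\mathrm{pr}\colon Q^{\otimes b}\to\det Q$ be the projection.
For $\phi\in\CC[y_1,\dots,y_b]$ put
\[
\delta(\phi)=\mathrm{pr}\circ\phi\circ\beta^{\otimes b}\big|_{\bigwedge^bU}\in M .
\]
By the first fundamental theorem of invariant theory, $M$ is spanned by complete contractions.
These are products of traces of powers of $\beta\alpha$ with elements $\delta(\phi)$.
Since $\beta$ is odd, $\beta^{\otimes b}$ takes alternating tensors to symmetric tensors.
Thus $\delta(\phi)$ depends only on the antisymmetrization of $\phi$.

If $\psi$ is symmetric, then $\mathrm{pr}\circ\psi$ is $\mathrm{pr}$ multiplied by the value of $\psi$ on the eigenvalues of $\beta\alpha$.
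Indeed, this is a polynomial identity for matrices with commuting entries, and it holds for diagonalizable matrices.
Every alternating polynomial is a symmetric multiple of the Vandermonde determinant $\Delta$.
So $M$ is generated over $\Lambda$ by $v=\delta(\Delta)$, which has degree $\binom{b+1}2$.

\emph{Relations.}
Put $p(s)=\det(s-\beta\alpha)$.
Since $\tr(\alpha\beta)^j=-\tr(\beta\alpha)^j$ for $j>0$, we have
\[
p(s)\det(s-\alpha\beta)=s^{2b+c}.
\]
For an endomorphism $X$ of $U$, let $X_j$ denote its action on the $j$-th factor of $U^{\otimes b}$.
On $\bigwedge^bU$ we have
\[
\det(s-X)=\prod_{j=1}^b(s-X_j)\cdot\rho_X(s),
\]
where $\rho_X(s)$ is an operator-valued polynomial in $s$ and the entries of $X$.
To see this, divide by the monic polynomial $\prod_j(s-X_j)$ and note that the remainder vanishes for diagonalizable $X$.

Take $X=\alpha\beta$.
Since $\beta X=(\beta\alpha)\beta$, we have $v\circ\prod_j(s-X_j)=p(s)\,v$.
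Consequently
\[
s^{2b+c}\,v=p(s)^2\;v\circ\rho_X(s)\quad\text{in }M[s].
\]
Write $s^{-b}p(s)=\pi(1/s)$, where $\pi(w)=1+p_1w+\dots+p_bw^b$ and the $p_a$ are the generators of $\Lambda$.
Expand $\pi(w)^{-2}=\sum_jh_jw^j$.
The last displayed equation says that $h_jv=0$ for all $j>c$.

The differential equation satisfied by $\pi^{-2}$ gives
\[
jh_j=-\sum_{a=1}^b(j+a)\,p_ah_{j-a}.
\]
At a common zero of $h_{c+1},\dots,h_{c+b}$, all later $h_j$ therefore vanish.
Then $\pi^{-2}$ is a polynomial, which forces $\pi=1$.
Thus $h_{c+1},\dots,h_{c+b}$ is a regular sequence in $\Lambda$.
Comparing with \eqref{e:hilb} gives
\[
M\cong q^{\binom{b+1}2}t^b\,\Lambda/(h_{c+1},\dots,h_{c+b}),
\]
and the Koszul complex on these elements computes its Tor-groups.
\end{proof}

\section{Syzygies of rank varieties and compositional varieties}
\label{s:main}

\subsection{The minuscule multiplicity}
Let $\omega_i=(0,\dots,0,(-1)^i)$ be the highest weight of $\bigwedge^iV^*$.

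\begin{prop}
\label{p:minuscule}
Let $b,c,i\ge0$, and put $k=b+i$ and $m=k+c$.
Then
\[
T_{\omega_i}\bigl(\bN^c*\bP^b*\bF^i\bigr)=\br{1,i}\,\br{1,\,b+c}\prod_{a=1}^b\bigl(1+q^{m+1+a}t^3\bigr).
\]
\end{prop}

\begin{proof}
Here $\dim V=c+2b+i$, and the right side has value $2^{\dim V}$ at $q=t=1$.
It suffices to prove the inequality $\preceq$ and to show that the left side has value at least $2^{\dim V}$ at $q=t=1$.

\emph{Upper bound.}
For $i\le r\le k$ and $j+j'=r-i$, put
\[
\Theta(r,j,j')=T_{\omega_i}\bigl(\sN^{(c)}*\bE^{j}*\bP^{k-r}*\sF^{(r)}*\bE^{j'}\bigr).
\]
Resolving $\bN^c$ and $\bF^i$ by the Koszul complexes of Lemma~\ref{l:basic}(c) gives
\begin{equation}
\label{e:koszul}
T_{\omega_i}\bigl(\bN^c*\bP^b*\bF^i\bigr)\preceq\br{1,c}\,\br{1,i}\,\Theta(i,0,0).
\end{equation}

Suppose $r<k$.
Apply the triangle of Proposition~\ref{p:triangle} to the factor $\bP*\sF^{(r)}$.
In the term containing $\bE*\sF^{(r+1)}$, move the new $\bE$ to the left of the remaining $k-r-1$ copies of $\bP$ by Lemma~\ref{l:PE}.
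We obtain
\begin{equation}
\label{e:rec}
\Theta(r,j,j')\preceq q^{-r}t\;\Theta(r+1,j,j'+1)+q^{k+1}t^2\;\Theta(r+1,j+1,j').
\end{equation}

For $r=k$ we can evaluate $\Theta$ exactly.
The functor $\res^-$ kills $\sN^{(c)}$ and $\bE$, and $\tau^-\sF^{(s)}=\sF^{(s-1)}$.
Apply Lemma~\ref{l:mackey} and \eqref{e:strip} a total of $i$ times, then Lemma~\ref{l:rotate}, and then the first part of Proposition~\ref{p:triangle}.
This gives
\begin{align*}
\Theta(k,j,j')&=q^{ij'}\,T_0\bigl(\sN^{(c)}*\bE^{j}*\sF^{(b)}*\bE^{j'}\bigr)\\
&=q^{ij'}(qt^2)^{-j'}\,T_0\bigl(\bE^{j'}*\sN^{(c)}*\bE^{j}*\sF^{(b)}\bigr)\\
&=q^{cj}\,(q^{i-1}t^{-2})^{j'}\;T_0\bigl(\bE^{b}*\sN^{(c)}*\sF^{(b)}\bigr).
\end{align*}
Iterating \eqref{e:rec} and using Proposition~\ref{p:base}, we find
\begin{align*}
\Theta(i,0,0)&\preceq q^{\binom{b+1}2}t^b\,\br{c+1,\,c+b}\prod_{r=i}^{k-1}\bigl(q^{i-1-r}t^{-1}+q^{m+1}t^2\bigr)\\
&=\br{c+1,\,c+b}\prod_{a=1}^b\bigl(1+q^{m+1+a}t^3\bigr).
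\end{align*}
Together with \eqref{e:koszul}, this is the required upper bound.

\emph{Lower bound.}
The trace form identifies $(\fg/\fn)^*$ with $\fp$.
So \eqref{e:geom} gives
\[
\Tor\bigl(\bN^c*\bP^b*\bF^i\bigr)=\rH^\bullet\bigl(\Flag,\mathcal L\otimes\ext^\bullet\fp\bigr),
\]
where $\mathcal L$ is the dual determinant of the $i$-dimensional member of the flag.
The cohomology of $\mathcal L$ is $\bigwedge^iV^*$, in degree $0$.

The Chevalley--Eilenberg boundary makes $\mathcal L\otimes\bigwedge^\bullet\fp$ a complex of homogeneous bundles.
Its homology sheaves are $\mathcal L\otimes\rH_\bullet(\fp)$, and the parabolic subgroup acts trivially on $\rH_\bullet(\fp)$.
The centre of $\fl$ has no invariants in $\bigwedge^{>0}\fn$, so the Hochschild--Serre spectral sequence gives $\rH_\bullet(\fp)=\rH_\bullet(\fl)$.
This is an exterior algebra on $\dim V$ generators.
Thus the hypercohomology of the complex consists of $2^{\dim V}$ copies of $\bigwedge^iV^*$.
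It is also the limit of an equivariant spectral sequence with first page $\rH^\bullet(\Flag,\mathcal L\otimes\bigwedge^\bullet\fp)$.
This proves the lower bound.
\end{proof}

\subsection{Rank varieties}

\begin{thm}
\label{t:rank}
Let $m\ge k\ge0$ and $m+k\le n$.
Then $T_\gamma(\CC[X_{m,k}])=0$ unless $\gamma=\gamma_i$ with $0\le i\le k$, and
\[
T_{\gamma_i}(\CC[X_{m,k}])=t^iq^{\,i(n-k)-\binom i2}\br{1,i}\,\br{k-i+1,\,k}\,\br{n-m-k+1,\,n-k-i}\prod_{a=n-k+2}^{n-i+1}(1+q^at^3).
\]
The sum of all the Tor-groups is $2^{m+k}$ copies of $\End(\bigwedge^kV)$.
\end{thm}

\begin{proof}
First suppose $m+k=n$.
Put $c=m-k$ and $A_i=\bN^c*\bP^{k-i}*\bF^i$, so that $A_0=\CC[X_{m,k}]$ by Lemma~\ref{l:basic}(a).
By Lemma~\ref{l:mackey}, $A_0$ is small.
The scalars act trivially on it, so only the weights $\gamma_i$ can occur.
The functor $\res^+$ kills $\bN$ and $\bF$.
Lemma~\ref{l:mackey} and Proposition~\ref{p:resP} therefore give
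\[
\tau^+A_a\cong q^{m-a}t\,(1+q^{k-a}t)\,A_{a+1}\quad(0\le a<k),\qquad \tau^+A_k=0 .
\]
By \eqref{e:strip}, $T_{\gamma_i}(A_0)$ vanishes for $i>k$.
For $i\le k$ it equals
\[
t^iq^{\,im-\binom i2}\,\br{k-i+1,\,k}\;T_{\omega_i}(A_i).
\]
Proposition~\ref{p:minuscule} with $b=k-i$ now gives the formula.

In general, put $d=n-m-k$ and $M=\sN^{(d)}*\bN^{m-k}*\bP^k$.
This is the cohomology of the structure sheaf of a vector bundle over a flag variety.
The image of that bundle in $\fg$ consists of the $x$ that have an invariant subspace $U$ of dimension $m+k$ on which $x$ lies in the closure of the class $(m,k)$.
Such an $x$ lies in $X_{m,k}$.
Conversely, if $x\in X_{m,k}$, then any $U$ of dimension $m+k$ lying between two consecutive spaces $\ker x^j$ has this property.
So the image is $X_{m,k}$.

On this bundle, the characteristic polynomial of $x$ is $s^{m+k}$ times that of $x$ on $V/U$.
Hence the generators of $\Lambda_d$ act on $M$ as the first $d$ coefficients $e_1,\dots,e_d\in S$ of the characteristic polynomial.
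By Lemma~\ref{l:basic}(a),(c), the Koszul complex of $e_1,\dots,e_d$ on $M$ is $\CC[X_{n-k,k}]$.
By Nakayama's lemma, $M$ is a cyclic module and the $e_a$ form a regular sequence on it.
Since $M$ is a domain, $M=\CC[X_{m,k}]$.
The $e_a$ have positive degree, so
\[
T_\gamma(\CC[X_{n-k,k}])=\br{1,d}\,T_\gamma(\CC[X_{m,k}]),
\]
and the formula follows.
It has $m+k$ binomial factors for each $i$, and $\End(\bigwedge^kV)=\bigoplus_{i=0}^k\Schur_{\gamma_i}V$ by Pieri's rule.
\end{proof}

\begin{eg}
Consider the $5\times5$ matrices with $x^3=0$, that is, $X_{3,2}$ with $n=5$.
The three representations have dimensions $1$, $24$ and $75$.
Passing to traceless matrices removes one factor $1+qt$ from each polynomial, and the Betti table is
\[
\begin{array}{r|ccccccccc}
 &0&1&2&3&4&5&6&7&8\\ \hline
0&1&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot\\
1&\cdot&1&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot\\
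2&\cdot&25&24&1&\cdot&\cdot&\cdot&\cdot&\cdot\\
3&\cdot&\cdot&124&199&76&\cdot&\cdot&\cdot&\cdot\\
4&\cdot&\cdot&\cdot&174&350&174&\cdot&\cdot&\cdot\\
5&\cdot&\cdot&\cdot&\cdot&76&199&124&\cdot&\cdot\\
6&\cdot&\cdot&\cdot&\cdot&\cdot&1&24&25&\cdot\\
7&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&1&\cdot\\
8&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&1
\end{array}
\]
The entries add up to $1600=2^4\binom52^2$.
\end{eg}

\subsection{Compositional varieties}
Let $A$ be the coordinate ring of $\Hom(W,V)\times\Hom(V,W)$, and let $Y_{m,k}$ be the reduced variety of pairs $(f,g)$ with $fg\in X_{m,k}$.
In the notation of \cite{Pal}, this is the compositional variety with $\Delta_{(fg)^j}=\min(j,m)+\min(j,k)$.
It includes the simple compositional varieties $\dim\ker(fg)^k\ge2k$, as well as $(fg)^m=0$ for $n/2\le m\le n$.

\begin{thm}
\label{t:comp}
Suppose $\dim W\ge n+2$.
The pullback of the minimal free resolution of $\CC[X_{m,k}]$ along $(f,g)\mapsto fg$ is the minimal free resolution of $\CC[Y_{m,k}]$.
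Thus $Y_{m,k}$ is Cohen--Macaulay of codimension $m+3k$, its Tor-groups vanish in odd internal degrees, and
\[
\Tor^A_p(\CC[Y_{m,k}],\CC)_{2j}\cong\Tor^S_p(\CC[X_{m,k}],\CC)_j .
\]
\end{thm}

\begin{proof}
The nilpotent class of type $\lambda$ has codimension $n+2\sum_j(j-1)\lambda_j$.
So $X_{n-k,k}$ has codimension $n+2k$, and $X_{m,k}$ has codimension $n+2k-d=m+3k$, where $d=n-m-k$.
By Theorem~\ref{t:rank}, this is also the length of the minimal free resolution of $\CC[X_{m,k}]$.

Multiplication is smooth and surjective on the open set where $g$ is injective.
We claim that the remaining part of $Y_{m,k}$ has codimension greater than $m+3k$ in the space of all pairs.
This part is a closed cone, and cutting it by the $d$ homogeneous equations $e_a(fg)=0$ gives the corresponding part of $Y_{n-k,k}$.
So it suffices to treat $m=n-k$.

Put $\epsilon=\dim W-n\ge2$.
The locus $\dim\ker g=s$ has codimension $s(s+\epsilon)$.
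It maps smoothly onto the variety of pairs $(x,K)$ with $\dim K=s$ and $xK=0$, which has dimension $n^2-s^2$.
Let $\lambda$ be a Jordan type occurring in $X_{n-k,k}$, with $\ell\ge s$ parts.
Over each $x$ of type $\lambda$, the subspace $K$ varies in dimension $s(\ell-s)$.
Also $\sum_j(j-1)\lambda_j\ge k+\binom{\ell-1}2$.
Hence the pairs $(f,g)$ with these invariants have codimension
\[
n+2\sum_j(j-1)\lambda_j+s(s+\epsilon-\ell)\;\ge\;n+2k+(\ell-2)(\ell-1-s)+s^2 .
\]
For $1\le s\le\ell$ this exceeds $n+2k$, which proves the claim.

Thus the preimage of $X_{m,k}$ has codimension $m+3k$.
By generic perfection \cite[Theorem~3.5]{BV}, a free resolution whose length equals the codimension remains exact under any pullback to a polynomial ring that preserves the codimension.
The scheme-theoretic preimage is therefore Cohen--Macaulay.
By the claim it is generically reduced, so it is reduced.
The pulled-back resolution is minimal because the entries of $fg$ are homogeneous of degree $2$.
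\end{proof}

\end{document}
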